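\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathrm{E}}

\title{Distribution-Free Testing and Localization\\ After Arbitrary Changepoint Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Changepoints are estimated by many algorithms, but tractable tests that condition on their detection have relied on a parametric model or on altering the data that the algorithm sees. We propose a conditional test that is valid in finite samples for every algorithm and for independent observations of any distribution. Its $p$-value is a truncated binomial probability, computed from a linear number of reruns of the algorithm. We prove a power bound that also holds for every algorithm, however unstable. As a consequence, the output of any detector can be converted into disjoint intervals that control the false discovery rate. If the number of detections is at most proportional to the number of changes, the conversion loses an arbitrarily small fraction of the regular changes. A change of size $\delta$ detected with error $r$ receives an interval of length $O(r+\delta^{-2})$, free of logarithmic factors in the length of the series and the number of changes. For coverage conditional on the exact estimated location, we show that the worst case over detectors has order $r^2\delta^{-2}$, and that $\ell_0$ segmentation attains the optimal order $\delta^{-2}$.
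\end{abstract}

\section{Introduction}

A changepoint analysis usually ends with a list of times at which the distribution of a series appears to change. The analyst would then like to know which entries correspond to real changes, and how far each one is from the change it estimates. Classical tests cannot answer these questions, because the list was chosen by looking at the data.

We work with the model
\begin{equation}
Y_1,\ldots,Y_T \text{ independent},\qquad Y_t\sim F_t,
\label{eq:model}
\end{equation}
where $F_1,\ldots,F_T$ are unknown distributions on an arbitrary measurable space. The true changepoints form the set $\T=\{t:F_t\neq F_{t+1}\}$. A special case is the Gaussian change-in-mean model,
\begin{equation}
F_t=\mathrm{N}(\mu_t,1),\qquad t=1,\ldots,T.
\label{eq:gauss}
\end{equation}

In the Gaussian setting, \citet{hyun}, \citet{jewell} and \citet{duy} test for a change near an estimated changepoint, conditional on its detection. \citet{carrington} gain power by conditioning on less. These tests leave the detection algorithm untouched, but their null distributions depend on normality.

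Another line of work gives simultaneous guarantees, either for a purpose-built scan \citep{frick,fryzlewicz} or for the output of any algorithm \citep{jia,cui}. Such guarantees pay for a search over the whole series, which typically costs a logarithmic factor in $T$. \citet{davis} and \citet{wei} control the false discovery rate of localizing intervals instead. For a single changepoint, \citet{hore} construct distribution-free intervals around any estimate computed from half of the data. \citet{dharamshi} obtain asymptotic nonparametric tests after running the algorithm on data with added noise.

Three gaps remain, and they are instances of the need for assumption-lean selective inference identified by \citet{neufeld}:
\begin{enumerate}
\item Conditional tests with an explicit null distribution require a parametric model.
\item Nonparametric conditional tests either change the input to the algorithm, or sample from a conditional permutation distribution with no general guarantee that the sampler will be informative in reasonable time.
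\item Power and interval length have been studied for particular algorithms or under stability conditions. It has not been known whether a change found by an arbitrary algorithm can be confirmed from the same data without paying for the search again.
\end{enumerate}

This paper addresses all three. We replace the Gaussian line of perturbed datasets used by \citet{jewell} with a random chain of datasets, each obtained from the previous one by swapping two observations. The position of the observed data in the chain is exactly binomial under the null hypothesis. Under the alternative, one swap barely changes the law of the data, so an event that occurs at the observed data must usually recur further along the chain. This recurrence yields a power bound with no assumption on the algorithm. To our knowledge, the resulting test is the first to combine exact distribution-free conditional validity, an unmodified algorithm, polynomially many reruns, and consistency after every selection event of non-vanishing probability.

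Section~\ref{sec:background} provides background. Section~\ref{sec:test} introduces the test, and Section~\ref{sec:power} bounds its power. Section~\ref{sec:intervals} contains the main results on localization, together with lower bounds. Extensions and limitations are discussed in Section~\ref{sec:discussion}, and all proofs are in the Appendix.

\section{Background}
\label{sec:background}

\subsection{Changepoint detection algorithms}

A \emph{detector} is a measurable map $\M$ from datasets to subsets of $\{1,\ldots,T-1\}$. It includes any preprocessing and data-driven tuning. For a randomized detector we condition on the random seed. We require only that $\M$ can be rerun on other datasets.

Examples include binary segmentation, the fused lasso, kernel methods and trained neural networks. One result below concerns $\ell_0$ segmentation, which returns the $\tau_1,\ldots,\tau_K$ that solve
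\begin{equation}
\underset{\substack{K,\ 0=\tau_0<\cdots<\tau_{K+1}=T,\\ u_0,\ldots,u_K}}{\mathrm{minimize}}
\left\{\frac12\sum_{k=0}^K\sum_{t=\tau_k+1}^{\tau_{k+1}}(y_t-u_k)^2+\lambda K\right\}.
\label{eq:l0}
\end{equation}

\subsection{Existing methods for conditional inference}

Following \citet{fithian} and \citet{lee}, \citet{jewell} test $\nu^\top\mu=0$ by restricting attention to the line through $y$ in the direction $\nu$. They find the set $\Sset$ of points on this line at which the detection is unchanged, and report a tail probability of a normal distribution truncated to $\Sset$. The construction uses the independence of $\nu^\top Y$ from the orthogonal residual, a Gaussian property. \citet{liu} treat black-box selection asymptotically, under conditions that allow the selection probability to be estimated by the bootstrap.

Without normality, one can permute the observations and keep the permutations that reproduce the selection. This is exactly valid; see \citet{freidling} for adaptive experiments and the appendix of \citet{hore} for a single changepoint. The Markov chain construction of \citet{besag} preserves validity without mixing, and \citet{nakamura} uses a construction of this kind for classification trees. However, validity alone does not show that such a test will ever reject.

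\subsection{Toy example illustrating the cost of resampling}
\label{sec:toy}

Pair $1000$ observations before time $t$ with $1000$ observations after it. Suppose that the detector reports $t$ when at least $650$ pairs show an increase, and that we observe $660$ increases and no ties. If we swap each pair with probability $1/2$, then by Hoeffding's inequality the detection is reproduced with probability at most $e^{-45}$. Rejection sampling is therefore infeasible.

Suppose instead that we undo the increases one at a time. The first ten swaps all preserve the detection. Proposition~\ref{prop:returns} will show that these ten reruns certify a conditional $p$-value below $0.005$, without any knowledge of how the detector works. Theorem~\ref{thm:power} will show that no detector can usually prevent such returns.

\section{A new test that conditions on a chain of swaps}
\label{sec:test}

\subsection{A test of no change between paired observations}

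Fix $h$ disjoint pairs of timepoints $(s_i,s_i')$, and consider
\begin{equation}
H_0:\ F_{s_i}=F_{s_i'}\quad\text{for } i=1,\ldots,h.
\label{eq:null}
\end{equation}
This holds if the pairs lie in a window containing no change.

The test has two inputs. The first is a \emph{comparison}: a measurable function $\kappa$ with values in $\{-1,0,1\}$ and $\kappa(x,x')=-\kappa(x',x)$. For real data the default is $\kappa(x,x')=\mathrm{sign}(x'-x)$. The second is a \emph{label} $\Lambda$: a measurable function of the dataset, with countably many values, on which we wish to condition. The choices $\Lambda(y)=\M(y)$ and $\Lambda(y)=1\{t\in\M(y)\}$ give the two selection events of \citet{jewell}.

Call pair $i$ \emph{positive} or \emph{negative} if $\kappa(y_{s_i},y_{s_i'})$ equals $1$ or $-1$, respectively. Let $k$ be the number of positive pairs, and let $n$ be the number of pairs that are positive or negative. Swapping the two observations in a pair reverses its sign. We proceed as follows.
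\begin{enumerate}
\item List the positive pairs in uniformly random order, followed by the negative pairs in an independent uniformly random order.
\item For $\phi=0,\ldots,n$, form the dataset $y'(\phi)$ by swapping within the listed pairs so that the first $\phi$ are positive and the rest are negative. Thus $y'(k)=y$.
\item Compute $\Sset=\{\phi:\Lambda(y'(\phi))=\Lambda(y)\}$, and report
\begin{equation}
p=\Pr\left(|\phi-n/2|\geq|k-n/2|\ \middle|\ \phi\in\Sset\right),\qquad \phi\sim\mathrm{Binomial}(n,1/2).
\label{eq:p}
\end{equation}
\end{enumerate}
This takes at most $h+1$ evaluations of $\Lambda$. From now on, probabilities include the randomness of the list.

\begin{thm}
\label{thm:valid}
Under \eqref{eq:model} and \eqref{eq:null}, for every comparison, every label and every $\alpha\in(0,1)$,
\[
\Pr\left(p\leq\alpha\mid\Lambda(Y)\right)\leq\alpha .
\]
\end{thm}

\subsection{Intuition for $y'(\phi)$ and $\Sset$}

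Suppose that $k>n/2$. As $\phi$ moves from $k$ towards $n/2$, the datasets $y'(\phi)$ gradually lose the evidence for a change, and their binomial weights grow geometrically. Each return to the observed label therefore reduces the $p$-value. The returns need not be consecutive.

\begin{prop}
\label{prop:returns}
Let $a>0$ and $q=e^{-4a/h}$. If $\Sset$ contains at least $J+1$ points of $[n/2+a,\,k]$, then $p\leq 2q^J/(1-q^{J+1})$. In particular, $p\leq\alpha$ whenever $q^J\leq\alpha/3$ and $\alpha<1$.
\end{prop}

The example of Section~\ref{sec:toy} has $h=1000$, $a=150$ and $J=10$.

Random maximal chains are the device in the proof of Sperner's theorem by \citet{lubell}. \citet{chikina} also obtain significance from a single trajectory started at the data. Their trajectory is stationary under the null hypothesis, whereas ours is nearly stationary under the alternative.

\section{Power after an arbitrary detector}
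\label{sec:power}

Suppose now that $F_{s_i}=P$ and $F_{s_i'}=Q$ for all $i$. The distributions of the unpaired observations are arbitrary. Define
\[
\pi_\pm=(P\otimes Q)(\kappa=\pm1),\qquad \delta=\pi_+-\pi_-.
\]
Replacing $\kappa$ by $-\kappa$ reverses the list and leaves the joint law of $(Y,p)$ unchanged. We may therefore orient $\kappa$ so that $\delta\geq0$, and we call $\delta$ the size of the change.

We assume that the restriction of $Q\otimes P$ to $\{\kappa=-1\}$ has a density $\ell$ with respect to $P\otimes Q$, and set $\ell=0$ elsewhere. This holds whenever $P$ and $Q$ are mutually absolutely continuous. Put
\[
v=\frac{\pi_++\int\ell^2\,d(P\otimes Q)}{\pi_+^2}\ \in[1,\infty].
\]

\begin{thm}
\label{thm:power}
Suppose that $\delta>0$. For every label $\Lambda$, every finite set $\mathcal{L}$ of its values, and every $\alpha\in(0,1)$,
\begin{equation}
\Pr\left(\Lambda(Y)\in\mathcal{L},\ p>\alpha\right)\leq\frac{8\,|\mathcal{L}|\sqrt v\,\log(3/\alpha)}{\delta\sqrt h}.
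\label{eq:power}
\end{equation}
Even if $v=\infty$, the left side tends to zero as $h\to\infty$, uniformly over $\Lambda$, for fixed $P$, $Q$, $\kappa$, $\alpha$ and $|\mathcal{L}|$.
\end{thm}

With $\Lambda(y)=1\{t\in\M(y)\}$ and $\mathcal{L}=\{1\}$, the theorem bounds the probability that $t$ is detected but not confirmed. The bound involves neither $\M$ nor $T$.

Consider a shift of $\theta$ in a continuous location family, with the default comparison. Then $\delta=\Pr(|\epsilon-\epsilon'|<|\theta|)$ for two independent errors $\epsilon,\epsilon'$, and $\pi_+\geq1/2$. Standard Gaussian errors give $v\leq2+4e^{2\theta^2}$. Errors with an $L$-Lipschitz log density, such as Laplace, Student's $t$ and Cauchy errors, give $\ell\leq e^{2L|\theta|}$. In all these cases, $\delta$ is of order $|\theta|$ and $v$ is bounded when $|\theta|\leq1$.

Some overlap between $P$ and $Q$ is necessary, and the next result says exactly how much. Let $f$ and $g$ be their densities with respect to $P+Q$.

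\begin{prop}
\label{prop:dichotomy}
\emph{(a)} If $g/f$ is not almost everywhere constant on $\{fg>0\}$, then some comparison has $\delta>0$ and $v<\infty$.

\emph{(b)} Otherwise, for every $h$ there is an event of probability one under $(P,Q)$ such that every test of \eqref{eq:null} with level $\alpha$ conditional on this event has power at most $\alpha$ against $(P,Q)$.
\end{prop}

\section{Two new types of interval for the location of a change}
\label{sec:intervals}

\subsection{From $p$-values to intervals}
\label{sec:construct}

We call a reported interval \emph{false} if it contains no point of $\T$. Its length is the difference between its endpoints. To construct intervals we test nested windows from the largest downwards, as do \citet{hore}, with an adjustment for windows containing several changes.

A \emph{block of level} $j\in\{0,\ldots,\lceil\log_2T\rceil\}$ is a set of integers $B=(a2^j,(a+1)2^j]$ with $a\geq0$. To it we attach the interval and the $2^j$ pairs
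\[
I(B)=\left((a-2)2^j,\,(a+3)2^j\right),\qquad (s,\ s+4\cdot2^j)\ \text{ for } (a-2)2^j<s\leq(a-1)2^j .
\]
If $B\subseteq B'$, then $I(B)\subseteq I(B')$. We draw one random list for each block.

Let $B_j(t)$ be the block of level $j$ containing $t$. Let $p_j(t)$ be the $p$-value \eqref{eq:p} for its pairs, with a label to be specified below. If a pair falls outside $\{1,\ldots,T\}$, we set $p_j(t)=1$. Define
\begin{equation}
\tilde p_j(t)=2\min\left\{p_j(t),\ \min_{i\leq j}\,(i+1)(i+2)\,p_i(t)\right\}.
\label{eq:ptilde}
\end{equation}
For $x\in(0,1)$, let $\hat\jmath$ be the smallest level such that $\tilde p_j(t)\leq x$ for all $j\geq\hat\jmath$, and put $\hat I_t(x)=I(B_{\hat\jmath}(t))$. If there is no such level, then $t$ receives no interval. All the intervals together require $O(T\log T)$ runs of the detector.

Validity will require only \eqref{eq:model}. For statements about length, we call a changepoint $\tau$ \emph{$(\Delta,\delta,v)$-regular} if the $\Delta$ observations up to time $\tau$ have a common law $P$, the next $\Delta$ have a common law $Q$, and the two quantities of Section~\ref{sec:power} for $(P,Q)$ are at least $\delta$ and at most $v$, respectively. Our bounds involve
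\begin{equation}
\psi(d,x)=\frac{\sqrt v}{\delta}\left\{\frac{\log(6/x)}{\sqrt d}+\frac{\log\log_2\Delta}{\sqrt\Delta}\right\}.
\label{eq:psi}
\end{equation}

\subsection{Intervals that control the false discovery rate}
\label{sec:fdr}

For the block $B$, use the label
\[
\Lambda_B(y)=\left\lfloor\log_2\frac{|\M(y)|}{|\M(y)\cap B|}\right\rfloor,
\]
with $\Lambda_B(y)=\infty$ if $\M(y)\cap B$ is empty.

For a given $x$, go through the intervals $\hat I_t(x)$, $t\in\M(y)$, in order of increasing length. Keep each one that is disjoint from those already kept, and call the resulting family $\mathcal{R}(x)$. Put $\alpha_l=4^{-l}\alpha/2$. We report $\mathcal{R}=\mathcal{R}(\alpha_l)$ for the smallest $l\geq1$ such that
\[
|\mathcal{R}(\alpha_l)|\geq2^{-l}|\M(y)|,
\]
and report nothing if there is no such $l$. This last step is a reshaping argument in the manner of \citet{by} and \citet{blanchard}.

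We say that $\tau$ is \emph{lost at resolution} $d$ if $\M(Y)$ has a point within $d$ of $\tau$, but no interval of $\mathcal{R}$ is contained in $(\tau-17d,\tau+17d)$.

\begin{thm}
\label{thm:fdr}
Let $\M$ be any detector and assume \eqref{eq:model}.

\emph{(a)} The false discovery rate satisfies
\[
\E\left[\frac{\#\{I\in\mathcal{R}:I\cap\T=\emptyset\}}{\max(|\mathcal{R}|,1)}\right]\leq\alpha .
\]

\emph{(b)} Fix any $K\geq1$ changepoints that are $(\Delta,\delta,v)$-regular. Let $1\leq d\leq\Delta/34$, and let $N_{\mathrm{lost}}$ be the number of them that are lost at resolution $d$. For all $m\geq1$ and $\gamma\in(0,1)$,
\[
\E\left[\frac{N_{\mathrm{lost}}}{K}\,1\{|\M(Y)|\leq mK\}\right]
\leq\frac\gamma2+552\log_2\!\left(\frac{8m}{\gamma}\right)\psi\!\left(d,\frac{\alpha\gamma^2}{128m^2}\right).
\]
\end{thm}

The procedure does not use $K$, $\Delta$, $\delta$, $v$, $d$, $m$ or $\gamma$. To interpret part (b), fix $\alpha$, $\gamma$, $m$ and $v$. There is then a constant $C$ such that the bound is at most $\gamma$ whenever
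\[
d\geq C\delta^{-2}\qquad\text{and}\qquad\delta^2\Delta\geq C(\log\log_2\Delta)^2 .
\]
Take $d=\max(r,C\delta^{-2})$, and suppose that $34d\leq\Delta$. Then the changes detected with error at most $r$ receive intervals of length $O(r+\delta^{-2})$, with at most $\gamma K$ exceptions on average.

Neither condition involves $T$ or $K$. This does not conflict with lower bounds for detection, because the theorem concerns only those changes that the detector has found. It applies even when the detector uses side information, periodicity or learned structure to find changes far below the usual detection threshold.

\subsection{Intervals with coverage conditional on the estimated location}
\label{sec:conditional}

For the guarantee considered by \citet{jewell}, we compute every $p_j(t)$ with the label $1\{t\in\M(y)\}$, and report $\hat I_t(\alpha)$ for each $t\in\M(y)$.

\begin{thm}
\label{thm:cond}
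Let $\M$ be any detector and assume \eqref{eq:model}.

\emph{(a)} For every $t$ with $\Pr(t\in\M(Y))>0$,
\begin{equation}
\Pr\left(t\text{ receives a false interval}\mid t\in\M(Y)\right)\leq\alpha.
\label{eq:cond}
\end{equation}

\emph{(b)} Let $\tau$ be $(\Delta,\delta,v)$-regular, let $r\geq0$ be an integer, and let $\max(r,1)\leq d\leq\Delta/8$. With probability at least $1-46(2r+1)\psi(d,\alpha)$, every $t\in\M(Y)$ within $r$ of $\tau$ receives an interval of length less than $10d$.
\end{thm}

For $r\geq1$, bounded $v$ and large $\Delta$, part (b) gives length of order $r^2\log^2(6/\alpha)/\delta^2$. The factor $r^2$ arises because a detector can use its choice among nearby locations to reveal information about the test statistic. We now show that this factor disappears for $\ell_0$ segmentation.

We use the following result of \citet[Theorem~3]{wang}. In model \eqref{eq:gauss}, let $\Delta$ be the length of the shortest segment, let $\theta_k$ be the absolute size of the $k$th jump, and let $\theta_{\min}=\min_k\theta_k$. There are constants $C_0,C_1,C_2$ such that, if
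\begin{equation}
\theta_{\min}^2\Delta\geq C_0\log^{1+\xi}T\ \text{ for a fixed }\xi>0,\qquad\lambda=C_1\log T,
\label{eq:wyr}
\end{equation}
then with probability at least $1-e/T$, \eqref{eq:l0} returns the correct number of changepoints and, for every $k$, estimates the $k$th to within $C_2\theta_k^{-2}\log T$.

\begin{thm}
\label{thm:l0}
Consider a sequence of models \eqref{eq:gauss} satisfying \eqref{eq:wyr}, and let $\M$ be $\ell_0$ segmentation. Let $\tau$ be a changepoint whose jump has absolute size $\theta\leq1$, where both may vary with $T$, and let $\hat\tau$ be the nearest estimate. For fixed $\alpha\in(0,1)$ and $A\geq1$,
\[
\liminf_{T\to\infty}\ \Pr\left(\hat\tau\text{ receives an interval of length less than }40A/\theta^2\right)\geq1-\frac{C\log(6/\alpha)}{\sqrt A},
\]
where $C$ is an absolute constant.
\end{thm}

Gaussianity is used here only to bound the length. The intervals satisfy \eqref{eq:cond} under all of \eqref{eq:model}.

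\subsection{Lower bounds}

The following bounds apply even to procedures that assume \eqref{eq:gauss} and have unlimited computing time.

\begin{thm}
\label{thm:lower}
Let the true mean in \eqref{eq:gauss} have a single jump of size $\theta>0$ at $\tau=\lfloor T/2\rfloor$, with $T$ large enough to contain the windows below.

\emph{(a)} Suppose that a procedure reports disjoint intervals with false discovery rate at most $\alpha$ for every mean vector. For each integer $H\geq1$, it reports an interval inside $(\tau-H,\tau+H)$ with probability at most $2\alpha+0.4\,\theta\sqrt H$.

\emph{(b)} Let $\alpha\leq0.05$, let $r\geq1$ be an integer, and put $H=\lfloor r^2\log^2(1/\alpha)/(32\theta^2)\rfloor$. There is a detector that always returns one point within $r$ of $\tau$, such that any procedure satisfying \eqref{eq:cond} for every mean vector reports an interval of length less than $H$ with probability at most $1/3$.
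\end{thm}

Since $\delta$ is of order $\theta$ for $\theta\leq1$, part (a) shows that the term $\delta^{-2}$ in Theorem~\ref{thm:fdr} is necessary. Part (b) shows that the length in Theorem~\ref{thm:cond} has the correct order in $r$, $\alpha$ and $\delta$ simultaneously.

\section{Discussion}
\label{sec:discussion}

\subsection{Extensions to related problems}

Theorems~\ref{thm:valid} and \ref{thm:power} make no use of the ordering in time. They apply to any fixed collection of pairs whose comparison is reported only when an algorithm selects it, such as a candidate subgroup or two regions of an image. Validity also holds conditional on the entire output of the algorithm. The power bound, however, is informative only when a moderate number of label values carry most of the probability. This is why Section~\ref{sec:intervals} uses local labels.

\subsection{Additional extensions and limitations}

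\paragraph{The size of a shift}
Suppose that the second member of each pair is distributed as the first plus $\theta$. To test $\theta=\theta_0$, subtract $\theta_0$ from the second members, and use a label that adds it back before running the detector. By Theorem~\ref{thm:valid}, inverting these tests gives a conditionally valid confidence set for $\theta$.

\paragraph{Large changes}
The quantity $v$ grows quickly as $P$ and $Q$ separate, so \eqref{eq:power} is weak for very large jumps. Proposition~\ref{prop:dichotomy}(b) shows that complete separation is a real obstacle for the worst detector. Proposition~\ref{prop:returns} still gives a small $p$-value whenever the detector at hand tolerates a few swaps.

\paragraph{What is not established}
We have not shown that the dependence on $\alpha$, $\gamma$ and $m$ in Theorem~\ref{thm:fdr}, or the iterated logarithm in \eqref{eq:psi}, is necessary. Serial dependence is not covered. The $p$-values depend on a random list, the constants are not optimized, and we report no numerical experiments.

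\appendix

\section{Details related to Section~\ref{sec:test}}

\subsection{Proof of Theorem~\ref{thm:valid}}

Let $Y^-$ be the dataset obtained from $Y$ by swapping every positive pair. It determines $n$ and the set of listed pairs. Under \eqref{eq:null}, swapping any fixed set of pairs preserves the law of $Y$. Hence, given $Y^-$, the signs of the $n$ listed pairs are uniform on $\{-1,1\}^n$.

Fix an ordering $\omega$ of these pairs and an integer $0\leq\phi\leq n$. For the list to equal $\omega$ and $k$ to equal $\phi$, exactly the first $\phi$ pairs of $\omega$ must be positive, and both random orderings must agree with $\omega$. Therefore
\[
\Pr(\text{list}=\omega,\ k=\phi\mid Y^-)=\frac{2^{-n}}{\phi!\,(n-\phi)!}=\frac1{n!}\binom n\phi2^{-n}.
\]
So $k$ is $\mathrm{Binomial}(n,1/2)$ given $Y^-$ and the list. These two objects determine the whole chain $y'(0),\ldots,y'(n)$, and $Y=y'(k)$.

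Conditioning also on $\Lambda(Y)$ fixes $\Sset$ and truncates the law of $k$ to $\Sset$. Now \eqref{eq:p} is the upper tail probability of $|k-n/2|$ under this conditional law, so it is at most $\alpha$ with conditional probability at most $\alpha$. Averaging over $Y^-$ and the list completes the proof.

\subsection{Proof of Proposition~\ref{prop:returns}}

Write $b_\phi=\binom n\phi$. The hypothesis implies $n/2+a\leq k\leq n$. For $n/2+a\leq\phi\leq n$,
\[
\frac{b_{\phi+1}}{b_\phi}=\frac{n-\phi}{\phi+1}\leq\frac{1-2a/n}{1+2a/n}\leq e^{-4a/n}\leq q .
\]
By symmetry, the sum of $b_\phi$ over $|\phi-n/2|\geq k-n/2$ is at most $2b_k/(1-q)$.

Number the points of $\Sset\cap[n/2+a,k]$ downwards, starting from $i=0$. The $i$th is at most $k-i$, so its weight is at least $b_kq^{-i}$. Hence
\[
\sum_{\phi\in\Sset}b_\phi\geq b_k\sum_{i=0}^Jq^{-i}=b_kq^{-J}\,\frac{1-q^{J+1}}{1-q}.
\]
Dividing gives the first claim. If $q^J\leq\alpha/3$, the bound is at most $(2\alpha/3)/(2/3)=\alpha$.

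\section{Details related to Section~\ref{sec:power}}

\subsection{Proof of Theorem~\ref{thm:power}}

Consider the Markov chain on datasets that swaps a uniformly chosen positive pair at each step, and is killed when there is none. Let $D$ be its transition operator:
\[
DV(y)=\frac1{k(y)}\sum_{i\text{ positive}}V(\sigma_iy),
\]
where $\sigma_i$ swaps pair $i$, and $DV(y)=0$ if $k(y)=0$. Because the positive pairs are listed in uniform order, $y'(k),y'(k-1),\ldots,y'(0)$ is a run of this chain started at $y$. We first show that one step nearly preserves the law of $Y$.

\begin{lem}
\label{lem:step}
There is a number $\beta_h\leq3\sqrt{v/h}$, depending only on $P$, $Q$, $\kappa$ and $h$, such that
\[
\E[V(Y)]-\E[DV(Y)]\leq\beta_h
\]
for every measurable $V$ with values in $[0,1]$. Moreover $\beta_h\to0$ as $h\to\infty$, even if $v=\infty$.
\end{lem}

\noindent\emph{Proof.}
Pair $i$ is positive in $Y$ exactly when it is negative in $\sigma_iY$, and in that case $k(Y)=k(\sigma_iY)+1$. The law of $\sigma_iY$ differs from that of $Y$ only in that pair $i$ has law $Q\otimes P$. Writing $\ell_i=\ell(Y_{s_i},Y_{s_i'})$, we obtain
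\[
\E[DV(Y)]=\sum_{i=1}^h\E\left[\frac{\ell_i\,V(Y)}{k+1}\right]=\E[\rho\,V(Y)],\qquad\rho=\frac{\sum_i\ell_i}{k+1}.
\]
The required inequality thus holds with $\beta_h=\E(1-\rho)_+$.

Antisymmetry of $\kappa$ gives $\E\ell_i=\pi_+$, and $k\sim\mathrm{Binomial}(h,\pi_+)$. By the law of large numbers, $\rho\to1$ in probability, so $\beta_h\to0$ by bounded convergence.

For the rate, we may assume $v\leq h$, since $\beta_h\leq1$. The variables $\zeta_i=1\{\text{pair }i\text{ is positive}\}-\ell_i$ are independent, with mean zero and variance $\pi_+^2v$. Also $1-\rho=(1+\sum_i\zeta_i)/(k+1)$. For a binomial variable,
\[
\E\frac1{k+1}\leq\frac1{h\pi_+},\qquad\E\frac1{(k+1)^2}\leq\E\frac2{(k+1)(k+2)}\leq\frac2{(h\pi_+)^2}.
\]
The Cauchy--Schwarz inequality and $1/\pi_+\leq v$ now give
\[
\beta_h\leq\frac1{h\pi_+}+\sqrt{\frac{2v}h}\leq\frac vh+\sqrt{\frac{2v}h}\leq3\sqrt{\frac vh}.\qquad\square
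\]

Set $a=\delta h/4$ and $J=\lceil\log(3/\alpha)/\delta\rceil$. In Proposition~\ref{prop:returns} we then have $q=e^{-\delta}$ and $q^J\leq\alpha/3$. Fix $b\in\mathcal{L}$, and let
\[
\mathcal{A}=\{y:\Lambda(y)=b,\ k(y)\geq n(y)/2+a\}.
\]
Let $R$ be the number of visits of the chain to $\mathcal{A}$, counting its starting point. Since $n$ is constant along the chain, Proposition~\ref{prop:returns} shows that $Y\in\mathcal{A}$ and $R\geq J+1$ together imply $p\leq\alpha$.

Define $V(y)=\E_y\min(R,J)$, where the subscript is the starting point. By the Markov property,
\[
V(y)-DV(y)=\E_y\left[\min(R,J)-\min(R-1_{\mathcal{A}}(y),J)\right]=1_{\mathcal{A}}(y)\,{\Pr}_y(R\leq J).
\]
Taking expectations and applying Lemma~\ref{lem:step} to $V/J$, we find
\[
\Pr(Y\in\mathcal{A},\ p>\alpha)\leq\E[V(Y)-DV(Y)]\leq J\beta_h .
\]

Finally, $2k-n$ is a sum of $h$ independent variables in $[-1,1]$ with mean $\delta$. Hoeffding's inequality gives
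\begin{equation}
\Pr(k<n/2+\delta h/4)\leq e^{-\delta^2h/8}.
\label{eq:hoeffding}
\end{equation}
Summing over $b$, the left side of \eqref{eq:power} is at most $|\mathcal{L}|J\beta_h+e^{-\delta^2h/8}$. This tends to zero uniformly over $\Lambda$. The bound \eqref{eq:power} follows from $J\leq2\log(3/\alpha)/\delta$, $v\geq1$, and $e^{-x^2/8}\leq2/x$ for $x>0$.

\subsection{Proof of Proposition~\ref{prop:dichotomy}}

(a) There are $c>0$ and $N<\infty$ such that both
\[
E_1=\{fg>0,\ 1/N\leq g/f\leq c\}\quad\text{and}\quad E_2=\{fg>0,\ c<g/f\leq N\}
\]
have positive measure. Let $\kappa$ equal $1$ on $E_1\times E_2$, $-1$ on $E_2\times E_1$, and $0$ elsewhere. Then
\[
\pi_+=P(E_1)Q(E_2)>cP(E_1)P(E_2)\geq Q(E_1)P(E_2)=\pi_-,
\]
and $\ell\leq N^2$.

(b) Suppose that $g=cf$ almost everywhere on $\{fg>0\}$, taking $c=1$ if this set is null. Let $F$ have density proportional to $\max(cf,g)$. This function equals $cf$ on $\{f>0\}$ and $g$ on $\{g>0\}$, almost everywhere. Hence $F(\cdot\mid f>0)=P$ and $F(\cdot\mid g>0)=Q$.

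Consider the event that $f(Y_{s_i})>0$ and $g(Y_{s_i'})>0$ for all $i$. It has probability one under the alternative. Take the null distribution in which all paired observations have law $F$ and the others are unchanged. Conditional on the event, this null distribution equals the alternative. The power of a conditionally valid test is therefore at most $\alpha$.

\section{Details related to Section~\ref{sec:intervals}}

\subsection{Two preliminary facts}

Call a block $B$ \emph{null} if $I(B)\cap\T=\emptyset$. For a null block, either \eqref{eq:null} holds or the $p$-value is set to one, so the conclusion of Theorem~\ref{thm:valid} applies. Every sub-block of a null block is null, and the maximal null blocks are disjoint. The definition of $\hat\jmath$ gives our first fact:
\begin{equation}
\hat I_t(x)\text{ is false}\ \Longrightarrow\ t\text{ lies in a maximal null block, of level }j^*\text{ say, and }\tilde p_{j^*}(t)\leq x .
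\label{eq:false}
\end{equation}

The second fact concerns length. Let $\tau$ be $(\Delta,\delta,v)$-regular and let $1\leq d\leq\Delta/8$. Define levels $j\leq j'$ by $d\leq2^j<2d$ and $\Delta/8<2^{j'}\leq\Delta/4$. Define thresholds
\[
u_i=x/2\quad(j\leq i<j'),\qquad u_{j'}=\frac{x}{2\log_2^2\Delta}.
\]

\begin{lem}
\label{lem:length}
Let $|t-\tau|\leq d$.

\emph{(i)} For $j\leq i\leq j'$, the pairs of $B_i(t)$ have law $P\otimes Q$.

\emph{(ii)} If $p_i(t)\leq u_i$ for $j\leq i\leq j'$, then for every $x'\in[x,1)$ the interval $\hat I_t(x')$ exists, has length less than $10d$, and lies in $(\tau-7d,\tau+7d)$.

\emph{(iii)} $\displaystyle\sum_{i=j}^{j'}\frac{8\sqrt v\log(3/u_i)}{\delta\,2^{i/2}}\leq46\,\psi(d,x)$.
\end{lem}

\noindent\emph{Proof.}
(i) With $h=2^i$, the first members of the pairs lie in $(t-3h,t-h)$ and the second members lie in $(t+h,t+3h)$. Since $|t-\tau|\leq h$ and $4h\leq\Delta$, these sets lie in $(\tau-\Delta,\tau]$ and $(\tau,\tau+\Delta]$, respectively.

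(ii) For $j\leq i<j'$ we have $\tilde p_i(t)\leq2p_i(t)\leq x$. For $i\geq j'$ we have $\tilde p_i(t)\leq2(j'+1)(j'+2)p_{j'}(t)\leq x$, because $j'+2\leq\log_2\Delta$. Thus $\hat I_t(x')\subseteq I(B_j(t))$. The latter has length less than $5\cdot2^j$ and lies in $(t-3\cdot2^j,t+3\cdot2^j)$.

(iii) The sum is at most
\[
\frac{8\sqrt v}\delta\left\{\frac{\log(6/x)}{(1-2^{-1/2})\sqrt d}+\frac{2\sqrt8\,\log\log_2\Delta}{\sqrt\Delta}\right\}\leq46\,\psi(d,x).\qquad\square
\]

\subsection{Proof of Theorem~\ref{thm:fdr}}

Write $M=\M(Y)$.

(a) Let $w_B=|M\cap B|/\max(|M|,1)$. Then $w_B\leq2^{-\Lambda_B(Y)}\leq2w_B$. If $B$ is null and has $p$-value $p_B$, then for $x\in(0,1)$ Theorem~\ref{thm:valid} gives
\begin{equation}
\E[w_B1\{p_B\leq x\}]\leq x\,\E[2^{-\Lambda_B(Y)}]\leq2x\,\E[w_B].
\label{eq:weighted}
\end{equation}
Let $N_0(x)$ be the number of $t\in M$ for which $\hat I_t(x)$ is false. By \eqref{eq:false} and \eqref{eq:ptilde},
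\[
\frac{N_0(x)}{\max(|M|,1)}\leq\sum_{B^*}\Bigg[w_{B^*}1\left\{p_{B^*}\leq\frac x2\right\}
+\sum_{i\geq0}\ \sum_{\substack{B\subseteq B^*\\ \text{of level }i}}w_B1\left\{p_B\leq\frac x{2(i+1)(i+2)}\right\}\Bigg],
\]
where $B^*$ ranges over the maximal null blocks.

At each level, the weights of the sub-blocks of $B^*$ sum to at most $w_{B^*}$. Also $\sum_{B^*}w_{B^*}\leq1$ and $\sum_{i\geq0}1/\{(i+1)(i+2)\}=1$. By \eqref{eq:weighted}, the last display therefore has expectation at most $2x$.

If the procedure chooses $l$, its false discovery proportion is at most $2^lN_0(\alpha_l)/\max(|M|,1)$. Summing over $l$, the false discovery rate is at most $\sum_{l\geq1}2^l\cdot2\alpha_l=\alpha$.

(b) Call one of the $K$ changepoints \emph{found} if $M$ has a point within $d$ of it, and let $N$ be the number found. Choose $l_0\geq1$ with $\gamma/(8m)<2^{-l_0}\leq\gamma/(4m)$. Set $x=\alpha_{l_0}$, so that $x>\alpha\gamma^2/(128m^2)$, and use the levels and thresholds of Lemma~\ref{lem:length}. Let
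\[
\mathcal{L}=\left\{\lfloor\log_2z\rfloor:\ \frac{\gamma^2K}{16m}\leq z\leq mK\right\}.
\]
This set is not random, and $|\mathcal{L}|\leq2\log_2(8m/\gamma)$.

Call $\tau$ \emph{unlucky} if, for some level $i\in[j,j']$, a block $B$ of that level meets $[\tau-d,\tau+d]$ and has $\Lambda_B(Y)\in\mathcal{L}$ and $p_B>u_i$. At each level, at most three blocks meet this interval. By Theorem~\ref{thm:power} and Lemma~\ref{lem:length}(i) and (iii), the number $U$ of unlucky changepoints satisfies
\[
\E U\leq276\,K\log_2(8m/\gamma)\,\psi(d,x).
\]
It thus suffices to prove that $N_{\mathrm{lost}}\leq\gamma K/2+2U$ whenever $|M|\leq mK$. This is immediate if $N\leq\gamma K/2$. Otherwise $|M|\geq N>\gamma K/2$, because regular changepoints are at least $\Delta$ apart.

Call $\tau$ \emph{crowded} if $(\tau-\Delta/2,\tau+\Delta/2)$ contains more than $8m/\gamma$ points of $M$. These neighborhoods are disjoint, so at most $\gamma K/8$ changepoints are crowded. The number $W$ that are crowded or unlucky is therefore at most $\gamma K/8+U$.

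Now let $\tau$ be found, not crowded and not unlucky, and take $t\in M$ within $d$ of it. For $j\leq i\leq j'$, the block $B_i(t)$ lies in $(\tau-\Delta/2,\tau+\Delta/2)$. It contains between $1$ and $8m/\gamma$ points of $M$, so its label belongs to $\mathcal{L}$. Hence $p_i(t)\leq u_i$, and Lemma~\ref{lem:length}(ii) applies.

For every $x'\in[x,1)$, some member of $\mathcal{R}(x')$ meets $\hat I_t(x')$ and is no longer than it. This member lies in $(\tau-17d,\tau+17d)$. Since $34d\leq\Delta$, different changepoints give different members.

If $W\leq N/2$, it follows that
\[
|\mathcal{R}(\alpha_{l_0})|\geq N/2>\gamma K/4\geq2^{-l_0}|M|.
\]
The procedure then chooses some $l\leq l_0$, so $\alpha_l\geq x$ and $N_{\mathrm{lost}}\leq W$. If $W>N/2$, then $N_{\mathrm{lost}}\leq N<2W$. In both cases $N_{\mathrm{lost}}\leq\gamma K/4+2U$, as required.

\subsection{Proof of Theorem~\ref{thm:cond}}

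(a) If $t$ lies in no null block, it cannot receive a false interval. Otherwise the level $j^*$ in \eqref{eq:false} is not random, and $B_i(t)$ is null for all $i\leq j^*$. Theorem~\ref{thm:valid} and a union bound give
\[
\Pr\left(\tilde p_{j^*}(t)\leq\alpha\mid t\in\M(Y)\right)\leq\frac\alpha2+\sum_{i\geq0}\frac\alpha{2(i+1)(i+2)}=\alpha .
\]

(b) For each of the $2r+1$ values of $t$ and each $i\in[j,j']$, apply Theorem~\ref{thm:power} at level $u_i$, with $x=\alpha$ and $\mathcal{L}=\{1\}$. The claim follows from Lemma~\ref{lem:length} and a union bound.

\subsection{Proof of Theorem~\ref{thm:l0}}

By symmetry, assume that the jump is upwards. With the default comparison, $\delta=2\Phi(\theta/\sqrt2)-1\geq\theta/2$ and $v\leq2+4e^2$. Fix $\eta\in(0,1/4]$, and put
\[
c_0=\frac{\mu_\tau+\mu_{\tau+1}}2,\qquad\mathcal{C}=[c_0-\eta\theta,\,c_0+\eta\theta],\qquad r=\lceil A/\theta^2\rceil,\qquad H=\lfloor\Delta/2\rfloor .
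\]
Then $r\theta^2\leq2A$, and $16r\leq\Delta$ for large $T$ by \eqref{eq:wyr}. For a dataset $y$, define
\[
W_c(s)=\sum_{t\leq s}(y_t-c)-\sum_{t\leq\tau}(y_t-c),\qquad|s-\tau|\leq H .
\]

\paragraph{Step 1: the estimate minimizes $W_c$.}
Let $G$ be the set of datasets for which exactly one estimate $\hat\tau$ lies in $[\tau-H,\tau+H]$, and the fitted means on its left and right are within $\eta\theta$ of $\mu_\tau$ and $\mu_{\tau+1}$.

We claim that $\Pr(Y\notin G)=O(1/T)$. On the event in the cited result, every location error is $o(\Delta)$, so the two fitted segments have length at least $\Delta/2$. Misassigned observations change the average of $\mu$ over either segment by at most $4C_2\log T/(\Delta\theta_{\min})=o(\theta)$. By a union bound, with probability $1-O(1/T)$ the average noise over every segment of length at least $\Delta/2$ is at most $\sqrt{12\log T/\Delta}=o(\theta)$ in absolute value. This proves the claim.

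Let $y\in G$, with fitted means $\hat u_-<\hat u_+$ on the two sides of $\hat\tau$. Move $\hat\tau$ to $s\in[\tau-H,\tau+H]$, holding all else in \eqref{eq:l0} fixed. The objective then equals a constant plus $(\hat u_+-\hat u_-)W_c(s)$, where $c=(\hat u_-+\hat u_+)/2$. Hence $\hat\tau$ minimizes $W_c$ for some $c\in\mathcal{C}$.

\paragraph{Step 2: the minimizer is close to $\tau$ and does not depend on $c$.}
Let $G(u)$ be the set of datasets for which, for every $c\in\mathcal{C}$, all minimizers of $W_c$ lie within $u$ of $\tau$.

On each side of $\tau$ and for all $c\in\mathcal{C}$, the value of $W_c$ at distance $i$ is at least $i\theta/4-S_i$, where $S$ is a standard Gaussian random walk. If $S_i\geq i\theta/4$ for some $i\geq u$, then the martingale $\exp(\theta S_i/4-i\theta^2/32)$ reaches $e^{u\theta^2/32}$. Since $W_c(\tau)=0$, Ville's inequality gives
\begin{equation}
\Pr(Y\notin G(u))\leq2e^{-u\theta^2/32}.
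\label{eq:Gu}
\end{equation}

Let $G^*$ be the set of datasets for which the restriction of $W_c$ to $[\tau-r,\tau+r]$ has the same unique minimizer for all $c\in\mathcal{C}$. This holds unless the greatest convex minorant of the partial sums of $y$ on that interval has a face with slope in $\mathcal{C}$.

For a random walk with $N$ i.i.d.\ continuous increments, the lengths and increments of the faces have, up to order, the same law as those obtained by cutting the walk according to the cycle lengths of an independent uniform permutation \citep{abramson}. The expected number of cycles of length $i\leq N$ is $1/i$. So if the $2r$ observations were i.i.d.\ $\mathrm{N}(c_0,1)$, the expected number of faces with slope in $\mathcal{C}$ would be
\[
\sum_{i=1}^{2r}\frac1i\Pr\left(|\mathrm{N}(0,1/i)|\leq\eta\theta\right)\leq\sum_{i=1}^{2r}\frac{\eta\theta}{\sqrt i}\leq4\eta\sqrt A .
\]
The density of their true law with respect to this i.i.d.\ law has second moment $e^{r\theta^2/2}\leq e^A$. By the Cauchy--Schwarz inequality,
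\begin{equation}
\Pr(Y\notin G^*)\leq\left(4\eta\sqrt A\,e^A\right)^{1/2}.
\label{eq:Gstar}
\end{equation}
On $G_0=G\cap G(r)\cap G^*$, the estimate $\hat\tau$ lies within $r$ of $\tau$ and is the unique minimizer of $W_c$ for every $c\in\mathcal{C}$.

\paragraph{Step 3: most swaps preserve the estimate.}
Use Lemma~\ref{lem:length} with $d=2r$ and $x=\alpha$. Fix $i\in[j,j']$, put $h=2^i\geq2r$, and fix a block $B$ of level $i$ that meets $[\tau-r,\tau+r]$. Let $Y^{(b)}$ be the dataset after $b$ steps of the chain $D$ for this block, and define
\[
G_B=G\cap G(h/2)\cap\{y:k(y)\geq n(y)/2+\delta h/4\}.
\]

The paired timepoints lie outside $(\tau-h/2,\tau+h/2]$. Swaps therefore leave $W_c$ unchanged on $[\tau-h/2,\tau+h/2]$. Suppose that $Y\in G_0$ and $Y^{(b)}\in G_B$. By Step~1, the estimate computed from $Y^{(b)}$ lies in this interval and minimizes $W_c$ on it for some $c\in\mathcal{C}$. By Step~2, it equals $\hat\tau(Y)$.

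Let $J=\lceil\log(3/u_i)/\delta\rceil$. Iterating Lemma~\ref{lem:step} gives
\[
\Pr(Y^{(b)}\notin G_B)\leq\Pr(Y\notin G_B)+b\beta_h,
\]
where a killed chain counts as lying outside $G_B$. By Markov's inequality, \eqref{eq:hoeffding} and \eqref{eq:Gu}, the probability that more than $J$ of $Y^{(1)},\ldots,Y^{(2J)}$ lie outside $G_B$ is at most
\[
O(1/T)+4e^{-h\theta^2/64}+2e^{-\delta^2h/8}+4J\beta_h\leq O(1/T)+\frac{C\log(3/u_i)}{\theta\sqrt h}.
\]
Off this event, if $Y\in G_0$ and $\hat\tau\in B$, then $\Sset$ contains $k$ and at least $J$ further points of $[n/2+\delta h/4,\,k]$. Proposition~\ref{prop:returns} then gives $p_i(\hat\tau)\leq u_i$.

\paragraph{Step 4: summing over levels.}
There are $O(\log T)$ levels, with at most three relevant blocks at each. By Lemma~\ref{lem:length}, \eqref{eq:Gu} and \eqref{eq:Gstar}, the probability that $\hat\tau$ does not receive an interval of length less than $20r\leq40A/\theta^2$ is at most
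\[
C\psi(2r,\alpha)+2e^{-A/32}+\left(4\eta\sqrt A\,e^A\right)^{1/2}+O\!\left(\frac{\log T}T\right).
\]
By \eqref{eq:wyr}, $\psi(2r,\alpha)\leq C\log(6/\alpha)/\sqrt A+o(1)$. Letting $T\to\infty$ and then $\eta\to0$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:lower}}

(a) Move the jump to $\tau+H$. Under this mean, any interval inside $(\tau-H,\tau+H)$ is false, and at most one reported interval is true. Reporting such an interval makes the false discovery proportion at least $1/2$, so it has probability at most $2\alpha$. The two means are at Euclidean distance $\theta\sqrt H$. The total variation distance between the two laws is therefore at most $\theta\sqrt H/\sqrt{2\pi}\leq0.4\,\theta\sqrt H$.

(b) We may assume $H\geq1$. Let $\Pr_1$ be the true law. Let $\Pr_0$ be obtained by replacing the mean on $(\tau-H,\tau+H]$ with $(\mu_\tau+\mu_{\tau+1})/2$. With $z=\theta\sqrt{H/2}$, the log-likelihood ratio of $\Pr_1$ to $\Pr_0$ is $z^2/2+zZ$, where $Z$ is standard normal under $\Pr_1$.

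Divide $[-2,2]$ into $r$ bins of equal width. Define a detector that returns $\tau+i-1$ if $Z$ lies in the $i$th bin, and $\tau+r$ if $|Z|>2$. On each bin, the log-likelihood ratio varies by at most $4z/r\leq\frac12\log(1/\alpha)$. Conditional on the bin, the density of $\Pr_1$ with respect to $\Pr_0$ is thus at most $\alpha^{-1/2}$.

An interval of length less than $H$ either misses $\tau$ or lies inside $(\tau-H,\tau+H)$. The first kind is false under $\Pr_1$, so it has conditional probability at most $\alpha$. The second kind is false under $\Pr_0$, so its conditional probability is at most $\alpha$ under $\Pr_0$, and hence at most $\sqrt\alpha$ under $\Pr_1$. The total probability under $\Pr_1$ is at most
\[
\alpha+\sqrt\alpha+{\Pr}_1(|Z|>2)\leq0.05+0.224+0.046<1/3 .
\]

\end{document}
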